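\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\DeclareMathOperator{\conv}{conv}
\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\G{\mathcal{G}}
\newcommand\Rs{\mathbf{R}}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}

\begin{document}

\title{Radon numbers are linear in Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a family of subsets of $\R^d$ such that the first $\lceil d/2\rceil$ reduced Betti numbers of every intersection of its members are at most $b$. Pat\'akov\'a proved that the Radon number of $\F$ is bounded, by a tower-type function of $b$ and $d$. We show that it is at most $(d+2)2^{d+6}(b+1)$. For every fixed $d$ this is optimal up to a constant factor, both for the Radon number and for the Helly number.

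We also extend the theorem in two directions. First, it holds on every topological $d$-manifold, with an additional linear term in the middle Betti number when $d$ is even. Second, the Radon numbers of finite families in $\R^d$ remain bounded if the Betti numbers of $t$-wise intersections are allowed to grow as $o(t)$. This fails for linear growth.
\end{abstract}

\maketitle

\section{Introduction}

Radon \cite{Radon} observed that among any $d+2$ points of $\R^d$ there are two disjoint subsets whose convex hulls meet. The same question can be asked about any family $\F$ of subsets of a set $X$. For $S\subseteq X$, the \emph{$\F$-hull} $\conv_\F S$ is the intersection of the members of $\F$ containing $S$, an empty intersection being $X$. A \emph{Radon partition} of $P\subseteq X$ is a partition into two nonempty parts whose $\F$-hulls meet. The \emph{Radon number} $r(\F)$ is the least $r$ such that every $r$-point set has a Radon partition, and is $\infty$ if no such $r$ exists. A bound on $r(\F)$ yields, among other things, a Helly theorem \cite{Levi} and a fractional Helly theorem \cite{HL}.

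Building on work of Matou\v sek \cite{Mat} and of Goaoc, Pat\'ak, Pat\'akov\'a, Tancer and Wagner \cite{GPPTW}, Pat\'akov\'a \cite{Pat} proved that a family in $\R^d$ has bounded Radon number as soon as its intersections have bounded Betti numbers in low degrees. All three papers rely on the hypergraph Ramsey theorem, and their bounds are of tower type. The problem of finding the true order of the Radon number is posed in \cite[Section~5.2]{Pat}.

We determine this order in every fixed dimension: it is linear in the bound on the Betti numbers (Theorem~\ref{t:main}). The proof replaces Ramsey's theorem by an exchange argument from linear algebra. The same argument applies to families on manifolds (Theorem~\ref{t:manifold}) and to families whose Betti numbers grow sublinearly with the number of sets intersected (Theorem~\ref{t:growth}).

\section{Results}

\heading{Homological complexity.}
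Throughout, homology is singular with coefficients in $\Z_2$. We write $\beta_i$ and $\tilde\beta_i$ for the ordinary and the reduced Betti numbers. As in \cite{Pat}, the \emph{$k$-level homological complexity} of a family $\F$ in a topological space is
\[
HC_k(\F)=\sup\Big\{\tilde\beta_i\Big(\bigcap\G\Big):\ \emptyset\ne\G\subseteq\F,\ 0\le i<k\Big\}.
\]
Let $r(b,d)$ be the supremum of $r(\F)$ over all families $\F$ in $\R^d$ with $HC_{\lceil d/2\rceil}(\F)\le b$. The main theorem of \cite{Pat} says that $r(b,d)$ is finite. Our main result is the following.

\begin{theorem}[Linear bound on the Radon number]\label{t:main}
For all integers $b\ge0$ and $d\ge1$,
\[
(d+1)(b+1)\ <\ r(b,d)\ \le\ (d+2)\,2^{d+6}\,(b+1).
\]
\end{theorem}

The lower bound comes from a known example (Example~\ref{e:lower}); the upper bound is new. Bounds below tower type were previously available only in special cases, see the survey \cite{PP}. For $b=0$ one has $r(0,d)\le d+3$ \cite[Section~5.2]{Pat}. Pat\'ak \cite{Patak} proved $r(b,2)=O(b^6)$, and a bound of order $b^{2d+3}$ in $\R^d$ under the extra assumption that the Betti numbers in degrees $1,\dots,\lceil d/2\rceil-1$ vanish. In these two cases our proof gives $100b+101$ and $O(d^3(b+1))$, respectively (Section~\ref{s:dimension}). We do not determine the dependence of $r(b,d)$ on $d$.

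\subsection{Manifolds}
By a \emph{$d$-manifold} we mean a topological manifold of dimension $d\ge1$. It may have boundary and need not be compact. For such a manifold $M$ put
\[
\beta^*(M)=\begin{cases}0&\text{if $d$ is odd and $d\ge3$,}\\ \beta_{\lceil d/2\rceil}(M)&\text{otherwise.}\end{cases}
\]
This number is finite whenever $M$ is compact.

\begin{theorem}\label{t:manifold}
Let $M$ be a $d$-manifold with $\beta^*(M)<\infty$, and let $\F$ be a family of subsets of $M$ with $HC_{\lceil d/2\rceil}(\F)\le b$. Then
\[
r(\F)\le (d+2)\,2^{d+6}\max\{b+1,\ \beta^*(M)\}.
\]
\end{theorem}

Whether $r(\F)$ is bounded at all in this situation is Problem~1 of \cite{Pat}. Theorem~\ref{t:manifold} answers it for all compact manifolds and all odd-dimensional ones. Some dependence on $M$ is unavoidable already for surfaces (Example~\ref{e:hyp}). On a closed surface of genus $g$ we get $O(b+g+1)$, where \cite{Patak} gives $O((b+1)^6+g(b+1))$.

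The topological input also gives the homological van Kampen--Flores theorem for manifolds asked for in \cite[Section~5.2]{Pat}. Homological almost-embeddings are defined in Section~\ref{s:hae}.

\begin{theorem}\label{t:minor}
Let $M$ be a $d$-manifold with $\beta^*(M)<\infty$ and let $k=\lceil d/2\rceil$. The $k$-skeleton of the simplex with $(d+3)\big(1+(k+2)\beta^*(M)\big)$ vertices has no homological almost-embedding into $M$.
\end{theorem}

The closest earlier result is due to Avvakumov, Bin and Goaoc \cite{ABG}. They found a forbidden $k$-skeleton, and hence a Ramsey-type bound on the Radon number, for compact PL manifolds satisfying a connectivity assumption, such as being $(k-1)$-connected.

\subsection{Consequences and related results}
The \emph{Helly number} $h(\F)$ is the largest size of a finite inclusion-minimal subfamily with empty intersection. Levi \cite{Levi} proved that $h(\F)<r(\F)$. Thus the Helly number in the main theorem of \cite{GPPTW} is also at most $(d+2)2^{d+6}(b+1)$. By Example~\ref{e:lower}, this too is of optimal order in $b$.

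\heading{Growing Betti numbers.}
The \emph{homological shatter function} of a family $\F$ in $\R^d$, taken here at level $\lceil d/2\rceil$, is
\[
\phi_\F(t)=\sup\big\{HC_{\lceil d/2\rceil}(\G):\ \G\subseteq\F,\ 1\le|\G|\le t\big\}.
\]
Bin \cite{Bin} and Avvakumov, Bin and Goaoc \cite{ABG} showed that Pat\'akov\'a's theorem survives if $\phi_\F$ tends to infinity slowly enough. They use the criterion that the Radon number is bounded if the Radon numbers of $t$-element subfamilies are at most $\log_2t-\omega(1)$. Combined with Theorem~\ref{t:main}, this criterion would allow logarithmic growth. A direct argument allows much more.

\begin{theorem}[Sublinear growth suffices]\label{t:growth}
Let $d\ge1$ and let $\psi\colon\N\to\N$ satisfy $\psi(t)/t\to0$. There is a number $R=R(\psi,d)$ such that every finite family $\F$ in $\R^d$ with $\phi_\F\le\psi$ has $r(\F)\le R$.
\end{theorem}

The conclusion fails for $\psi(t)=t$ (Example~\ref{e:linear}).

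Holmsen and Lee \cite[Theorem~1.1]{HL} proved that convexity spaces with Radon number at most $R$ satisfy a fractional Helly theorem whose parameters depend only on $R$. The intersections of members of a finite family, together with $\emptyset$ and $\R^d$, form a convexity space. Hence we obtain the following.

\begin{corollary}
For $\psi$ and $d$ as above there is an integer $q$ with the following property. For every $\alpha\in(0,1)$ there is $c=c(\alpha,\psi,d)>0$ such that, if $\F$ consists of $n\ge q$ sets in $\R^d$, $\phi_\F\le\psi$, and at least $\alpha\binom nq$ of the $q$-tuples of $\F$ intersect, then some $cn$ members of $\F$ have a common point.
\end{corollary}

Kalai and Meshulam conjectured a fractional Helly theorem of order $d+1$ for polynomially growing Betti numbers, see \cite[Conjecture~1]{ABG}. For bounded Betti numbers this is proved in \cite{GHP}. We do not settle the polynomial case.

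\heading{Organization of the paper.}
Section~\ref{s:technique} contains the proofs of Theorems~\ref{t:manifold} and~\ref{t:minor} and of the upper bound in Theorem~\ref{t:main}. Theorem~\ref{t:growth} is proved in Section~\ref{s:growth}. Examples and open problems are collected in Section~\ref{s:discussion}.

\section{Technique}\label{s:technique}

We keep the plan of \cite{GPPTW,Pat}. From a large point set $P$ with no Radon partition we build a chain map that sends disjoint faces of a complex into the hulls of disjoint subsets of $P$. This contradicts a non-embeddability theorem.

What is new is the construction of the chain map. If one point $x\in P$ could be shared by all the subsets, the constant map to $x$ would do. We start from this map and deform it, face by face, into the hulls of subsets that do not contain $x$. Each step of the deformation is obstructed for only about $b$ choices of $x$, so a random choice works for all steps at once.

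Sections~\ref{s:hae} and~\ref{s:ccm} reduce the theorems to Proposition~\ref{p:ccm}. Its proof consists of an exchange lemma (Section~\ref{s:exchange}) and an induction over the faces (Section~\ref{s:induction}).

\heading{Notation \& convention.}
We write $[n]=\{1,\dots,n\}$, and we abbreviate $S\cup\{x\}$ and $S\setminus\{x\}$ to $S+x$ and $S-x$. Simplicial complexes are finite. A face is a nonempty set of vertices, so $\dim\sigma=|\sigma|-1$. The $k$-skeleton of the $n$-simplex is $\Delta_n^{(k)}$. The symbol $C_*$ denotes simplicial chains of a complex and singular chains of a space. A \emph{pair} $(U,V)$ consists of spaces $V\subseteq U$, and $(U,V)\subseteq(U',V')$ means that $U\subseteq U'$ and $V\subseteq V'$.

\subsection{Homological almost-embeddings}\label{s:hae}

\begin{definition}[\cite{GPPTW}]
Let $K$ be a simplicial complex and $\Rs$ a topological space. A chain map $\gamma\colon C_*(K)\to C_*(\Rs)$ is \emph{nontrivial} if it sends each vertex to a sum of an odd number of points. It is a \emph{homological almost-embedding} if, in addition, $\gamma(\sigma)$ and $\gamma(\tau)$ have disjoint supports for all disjoint faces $\sigma,\tau$. The support of a chain is the union of the images of its singular simplices.
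\end{definition}

\begin{theorem}\label{t:vkf}
Let $M$ be a $d$-manifold, $k=\lceil d/2\rceil$ and $K=\Delta_{d+2}^{(k)}$. Let $\gamma\colon C_*(K)\to C_*(M)$ be a nontrivial chain map. Assume that $\gamma$ induces the zero map $H_k(K)\to H_k(M)$, or that $d$ is odd and $d\ge3$. Then $\gamma$ is not a homological almost-embedding.
\end{theorem}

For $M=\R^d$ this is \cite[Corollary~14]{GPPTW}, and only that case is needed for Theorems~\ref{t:main} and~\ref{t:growth}. In general it is a version for chain maps of a theorem of Volovikov \cite{Vol} on homologically trivial continuous maps. Step~2 below uses the constraint method of \cite{BFZ}.

\begin{proof}
Suppose that $\gamma$ is a homological almost-embedding. After attaching an open collar we may assume that $M$ has no boundary. The chains $\gamma(v)$, $v$ a vertex, are all homologous, so some component of $M$ contains an odd number of the points of each of them. Projection onto the chains of this component is a chain map and does not enlarge supports. So we may assume that $M$ is connected. Fix a point $x\in M$.

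Let $G$ be the group of order two. It acts on squares of spaces and of chain complexes by exchanging the factors. For a chain complex $C$ of $\Z_2[G]$-modules put $H^G_*(C)=H_*(E\otimes_GC)$, where $E$ is the standard free resolution of $\Z_2$ with one generator $e_j$ in each degree $j\ge 0$. We use two standard facts \cite[Chapter~VII]{Brown}. There is a natural spectral sequence $H_p(G;H_q(C))\Rightarrow H^G_{p+q}(C)$. For a free $G$-space, $H^G_*$ is the homology of the quotient, and the map to $H^G_*(\mathrm{pt})=H_*(\R P^\infty)$ is induced by the classifying map. For a $G$-fixed point $y$, let $\xi(y)$ be the class of $e_d\otimes y$. It maps to the generator of $H^G_d(\mathrm{pt})=\Z_2$.

\emph{Step 1: $\gamma$ extends to a complex $L\supseteq K$ with a vertex $a$ such that $\gamma(a)=x$ and $\dim H^G_d(C_*(L)\otimes C_*(L))\le1$.}

The reduced homology of $K$ is concentrated in degree $k$. So if $\gamma$ is zero on $H_k(K)$, it induces the same map in homology as the chain map sending all vertices to $x$ and all other faces to $0$. Over a field, the two maps are then chain homotopic. A chain homotopy extends $\gamma$ to the cone $L$ over $K$ with apex $a$, and $L$ is contractible.

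If $d=2k-1\ge3$, we obtain $L$ by joining a new vertex $a$ to one vertex $v$ of $K$, and we send the new edge to a chain with boundary $x+\gamma(v)$. The homology of $C_*(L)\otimes C_*(L)$ is $\Z_2$ in degree $0$ and a free $\Z_2[G]$-module in degree $k$, and it vanishes in all other degrees below $2k$. Since $d-k\ge1$, the only nonzero term of total degree $d$ in the spectral sequence is $H_d(G;\Z_2)=\Z_2$.

\emph{Step 2: let $D\subseteq C_*(K)\otimes C_*(K)$ be spanned by the $\sigma\otimes\tau$ with $\sigma\cap\tau=\emptyset$. Then some $\zeta\in H^G_d(D)$ maps to the generator of $H^G_d(\mathrm{pt})$.}

Let $\Sigma$ be the space of ordered pairs $(p,q)$ of points of $\Delta_{d+2}$ that lie in disjoint faces. The map $(p,q)\mapsto p-q$ identifies $\Sigma$ with a sphere $S^{d+1}$ carrying the antipodal action. The complex $D$ is the cellular chain complex of the subcomplex $\widetilde K\subseteq\Sigma$ on which both $p$ and $q$ lie in $K$.

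Since $2(k+2)>d+3$, at least one of $p,q$ always lies in $K$. Hence $\Sigma\setminus\widetilde K$ is the disjoint union of two open sets exchanged by $G$. The generator $\omega$ of $H^1(\Sigma/G)$ therefore vanishes on $(\Sigma\setminus\widetilde K)/G$. If $\omega^d$ vanished on $\widetilde K/G$, it would vanish on an open neighbourhood of this subcomplex, and then $\omega^{d+1}=0$ on $\Sigma/G=\R P^{d+1}$. This is false. So $\omega^d$ is nonzero on $\widetilde K/G$, and we take a class $\zeta$ on which it evaluates to $1$.

\emph{Step 3: if $\delta$ denotes the diagonal, then $\xi(x,x)$ is nonzero in $H^G_d(M^2,M^2\setminus\delta)$.}

Let $O\cong\R^d$ be an open neighbourhood of $x$. The Thom isomorphism $H_q(M^2,M^2\setminus\delta)\cong H_{q-d}(M)$ is natural for open subsets of $M$, see \cite[Sections~5.7 and~6.2]{Spanier}. So both $(O^2,O^2\setminus\delta)$ and $(M^2,M^2\setminus\delta)$ have no homology below degree $d$, and their inclusion is an isomorphism on $H_d$. By the spectral sequence it is an isomorphism on $H_d^G$. Now $\xi(x,x)$ is nonzero in $H^G_d(O^2)$, whereas $H^G_d(O^2\setminus\delta)=H_d(\R P^{d-1})=0$. Thus $\xi(x,x)$ is nonzero in $H^G_d(O^2,O^2\setminus\delta)$, which proves the claim.

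To finish, compose $\gamma\otimes\gamma$ with the Eilenberg--Zilber shuffle map, which commutes with exchanging the factors. This gives an equivariant chain map $C_*(L)\otimes C_*(L)\to C_*(M^2)$. It sends $a\otimes a$ to $(x,x)$, and it sends $D$ into $C_*(M^2\setminus\delta)$ because $\gamma$ is a homological almost-embedding of $K$. By Steps 1 and 2, the image of $\zeta$ in $H_d^G(C_*(L)\otimes C_*(L))$ is $\xi(a\otimes a)$. So $\xi(x,x)\in H^G_d(M^2)$ comes from $H^G_d(M^2\setminus\delta)$, contrary to Step 3.
\end{proof}

To deduce Theorem~\ref{t:minor} we reroute the top faces so that the map becomes homologically trivial. This strategy was used for continuous maps in \cite{GMPPTW}.

\begin{proof}[Proof of Theorem~\ref{t:minor}]
For odd $d\ge3$ the statement is contained in Theorem~\ref{t:vkf}. Otherwise put $\beta=\beta_k(M)$ and $m=d+3$. Suppose that $\gamma_0$ is a homological almost-embedding of the $k$-skeleton of the simplex on a set $Q$ of $m(1+(k+2)\beta)$ vertices.

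For $S\subseteq Q$ let $\Lambda(S)\subseteq H_k(M)$ consist of the classes $[\gamma_0(z)]$, where $z$ is a $k$-cycle with vertices in $S$. These cycles are spanned by boundaries of $(k+2)$-element subsets of $S$. So $S$ has a subset $W$ with $|W|\le(k+2)\beta$ and $\Lambda(W)=\Lambda(S)$. Choose such subsets $W_1,\dots,W_m$ in turn, taking $W_i$ inside $S=Q\setminus(W_1\cup\dots\cup W_{i-1})$. At least $m$ vertices $v_1,\dots,v_m$ remain. Let $K$ be the $k$-skeleton of the simplex that they span, and let $\Lambda=\Lambda(\{v_1,\dots,v_m\})$. Then $\Lambda\subseteq\Lambda(W_i)$ for all $i$.

Extend the map $z\mapsto[\gamma_0(z)]$ from the $k$-cycles of $K$ to a linear map $c\colon C_k(K)\to\Lambda$. For each $k$-face $\sigma$ of $K$ choose a vertex $v_i\in\sigma$ and a $k$-cycle $z_\sigma$ on $W_i$ with $[\gamma_0(z_\sigma)]=c(\sigma)$. Put $\gamma(\sigma)=\gamma_0(\sigma+z_\sigma)$, and let $\gamma=\gamma_0$ on the smaller faces. Disjoint faces use disjoint subsets of $Q$, so $\gamma$ is a homological almost-embedding of $K$. Every $k$-cycle $z$ of $K$ satisfies $[\gamma(z)]=[\gamma_0(z)]+c(z)=0$. This contradicts Theorem~\ref{t:vkf}.
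\end{proof}

\subsection{Constrained chain maps}\label{s:ccm}

Let $\F$ be a family of sets in a topological space $\Rs$ and let $P\subseteq\Rs$. Following \cite[Section~3.2]{Pat}, we call a chain map $\gamma\colon C_*(K)\to C_*(\Rs)$ \emph{constrained by $(\F,P)$} if there are sets $\Phi(\sigma)\subseteq P$, with $\Phi(\emptyset)=\emptyset$ and $\Phi(\sigma\cap\tau)=\Phi(\sigma)\cap\Phi(\tau)$, such that each $\gamma(\sigma)$ is supported in $\conv_\F\Phi(\sigma)$.

If $P$ has at least two points and no Radon partition, then disjoint subsets of $P$ have disjoint hulls. In that case a nontrivial constrained chain map is a homological almost-embedding.

\begin{proposition}\label{p:ccm}
Let $K$ be a simplicial complex of dimension $k\ge1$ with $m$ vertices. Let $\F$ be a family in $\Rs$ with $HC_k(\F)\le b$, and let $B\ge b+1$ be an integer. Suppose that $P\subseteq\Rs$ has no Radon partition and
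\[
|P|\ge(2k+1)\,2^{m+3}B.
\]
Then there is a nontrivial chain map $\gamma\colon C_*(K)\to C_*(\Rs)$ constrained by $(\F,P)$. If moreover $\beta_k(\Rs)\le B$, then $\gamma$ can be chosen to induce the zero map $H_k(K)\to H_k(\Rs)$.
\end{proposition}

In particular, the Radon number is at most linear in $b$ in every space into which some complex $K$ does not homologically almost-embed.

\begin{proof}[Proof of Theorem~\ref{t:manifold} and of the upper bound in Theorem~\ref{t:main}]
Let $k=\lceil d/2\rceil$, $K=\Delta_{d+2}^{(k)}$ and $B=\max\{b+1,\beta^*(M)\}$. Then $m=d+3$ and $2k+1\le d+2$. If $r(\F)>(d+2)2^{d+6}B$, some set of $(d+2)2^{d+6}B$ points has no Radon partition. Proposition~\ref{p:ccm} then gives a homological almost-embedding of $K$ into $M$. Unless $d\ge3$ is odd, we have $\beta_k(M)\le B$, so we may take it to be zero on $H_k(K)$. This contradicts Theorem~\ref{t:vkf}. For Theorem~\ref{t:main}, note that $\beta^*(\R^d)=0$.
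\end{proof}

\subsection{Combinatorial part of the proof}\label{s:exchange}

Two properties will let us push a chain from the larger space of a pair into the smaller one, at the cost of enlarging the pair.

\begin{definition}
An inclusion of pairs $(U,V)\subseteq(U',V')$
\begin{itemize}
\item \emph{fills in degree $i$} if every $i$-cycle of $V$ that bounds in $U$ also bounds in $V'$;
\item \emph{moves in degree $i$} if every $i$-cycle of $U$ is homologous in $U'$ to a cycle of $V'$.
\end{itemize}
\end{definition}

The next lemma takes the place of Ramsey's theorem. It rests on the fact that a random element rarely belongs to a fixed small basis, which is familiar from sampling arguments in geometric optimization \cite{GW}.

\begin{lemma}[Exchange lemma]\label{l:exchange}
Let $I$ be a finite set and let $Z_S$, $S\subseteq I$, be spaces with $Z_S\subseteq Z_T$ whenever $S\subseteq T$. For $x\in I$ consider the inclusion
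\begin{equation}\label{eq:square}
(Z_{\{x\}},Z_\emptyset)\subseteq(Z_I,Z_{I-x}).
\end{equation}
\begin{enumerate}[label=\textup{(\alph*)}]
\item It fills in degree $i$ for all but at most $\beta_i(Z_\emptyset)$ elements $x$.
\item It moves in degree $i$ for all but at most $\beta_i(Z_I)$ elements $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $y\in I$ let $N_y$ be the kernel of $H_i(Z_\emptyset)\to H_i(Z_{\{y\}})$. Choose $I_0\subseteq I$ with $|I_0|\le\beta_i(Z_\emptyset)$ and $\sum_{y\in I_0}N_y=\sum_{y\in I}N_y$. Let $x\in I\setminus I_0$. For each $y\in I_0$ we have $Z_{\{y\}}\subseteq Z_{I-x}$, so $N_y$ maps to zero in $H_i(Z_{I-x})$. Hence so does $N_x\subseteq\sum_{y\in I_0}N_y$.

(b) Now let $N_y$ be the image of $H_i(Z_{\{y\}})\to H_i(Z_I)$, and choose $I_0$ in the same way, with $|I_0|\le\beta_i(Z_I)$. Let $x\in I\setminus I_0$. For each $y\in I_0$, the space $N_y$ lies in the image of $H_i(Z_{I-x})$. Hence so does $N_x$.
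\end{proof}

\subsection{The induction}\label{s:induction}

\begin{lemma}\label{l:lift}
Let $K$ be a simplicial complex of dimension $k\ge1$ and let $x\in\Rs$. Suppose that each face $\sigma$ of $K$ is assigned pairs $\Pi^0_\sigma\subseteq\Pi^1_\sigma\subseteq\Pi^2_\sigma$ of subsets of $\Rs$, written $\Pi^e_\sigma=(U^e_\sigma,V^e_\sigma)$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x\in U^0_v$ for every vertex $v$, and $\Pi^2_\tau\subseteq\Pi^0_\sigma$ whenever $\tau\subsetneq\sigma$;
\item if $\dim\sigma=i\ge1$, then $\Pi^0_\sigma\subseteq\Pi^1_\sigma$ fills in degree $i-1$;
\item if $\dim\sigma=i<k$, then $\Pi^1_\sigma\subseteq\Pi^2_\sigma$ moves in degree $i$.
\end{enumerate}
Then there is a nontrivial chain map $\gamma\colon C_*(K)\to C_*(\Rs)$ such that each $\gamma(\sigma)$ is supported in $V^2_\sigma$. If \textup{(iii)} also holds for $i=k$, then $\gamma$ can be chosen to be zero on $H_k(K)$.
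\end{lemma}

\begin{proof}
We build $\gamma$ together with a chain homotopy $\eta$ to the constant map at $x$. By induction on $i=\dim\sigma$ we define $\gamma(\sigma)\in C_i(V^2_\sigma)$ with $\partial\gamma(\sigma)=\gamma(\partial\sigma)$. Whenever (iii) is available for $\sigma$, we also define $\eta(\sigma)\in C_{i+1}(U^2_\sigma)$ with
\begin{equation}\label{eq:homotopy}
\partial\eta(\sigma)=\gamma(\sigma)+\begin{cases}x&\text{if }i=0,\\ \eta(\partial\sigma)&\text{if }i\ge1.\end{cases}
\end{equation}

\heading{Induction basis.}
Let $v$ be a vertex. The point $x$ is a $0$-cycle of $U^1_v$. By (iii) it is homologous in $U^2_v$ to a $0$-chain $\gamma(v)$ of $V^2_v$. This chain consists of an odd number of points, so $\gamma$ will be nontrivial. Let $\eta(v)$ be a chain in $U^2_v$ with boundary $\gamma(v)+x$.

\heading{Induction step.}
Let $\dim\sigma=i\ge1$. By (i), the cycle $\gamma(\partial\sigma)$ is supported in $V^0_\sigma$ and the chain $\eta(\partial\sigma)$ is supported in $U^0_\sigma$. Summing \eqref{eq:homotopy} over the facets of $\sigma$ gives
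\[
\partial\eta(\partial\sigma)=\gamma(\partial\sigma),
\]
because the remaining terms add up to $x+x=0$ if $i=1$, and to $\eta(\partial\partial\sigma)=0$ if $i\ge2$. Thus $\gamma(\partial\sigma)$ bounds in $U^0_\sigma$. By (ii) there is $c\in C_i(V^1_\sigma)$ with $\partial c=\gamma(\partial\sigma)$.

If $i=k$ and (iii) is not available, we put $\gamma(\sigma)=c$. Otherwise we apply (iii) to the $i$-cycle $c+\eta(\partial\sigma)$ of $U^1_\sigma$. This gives a cycle $c'$ of $V^2_\sigma$ and a chain $\eta(\sigma)$ in $U^2_\sigma$ with
\[
\partial\eta(\sigma)=c+\eta(\partial\sigma)+c'.
\]
Then $\gamma(\sigma)=c+c'$ has all the required properties.

Finally, if $\eta$ is defined on the $k$-faces, then \eqref{eq:homotopy} shows that $\gamma(z)=\partial\eta(z)$ for every $k$-cycle $z$ of $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ccm}]
Let $\lambda=\sum_{\sigma}1/|\sigma|$, the sum being over the faces of $K$, and let $w=\lceil2B\lambda\rceil$. We have
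\[
\lambda\le\sum_{j=1}^m\binom mj\frac2{j+1}=\frac2{m+1}\sum_{j=1}^m\binom{m+1}{j+1}<\frac{2^{m+2}}{m+1}-2,
\]
so $mw<2^{m+3}B$. After discarding points we may therefore assume that $|P|=(2k+1)mw+1$.

Write $X(S)=\conv_\F S$. If $\emptyset\ne S\subsetneq P$, then $X(S)$ is disjoint from the nonempty set $X(P\setminus S)$. Hence $X(S)\ne\Rs$, and $X(S)$ is the intersection of a nonempty subfamily of $\F$. It follows that
\begin{equation}\label{eq:betti}
\beta_i(X(S))\le B\qquad\text{for }\emptyset\ne S\subsetneq P\text{ and }0\le i<k.
\end{equation}

\heading{Definition of the pairs.}
Partition $P$ uniformly at random into a single point $x$ and blocks $W_{v,l}$ of size $w$, one for each vertex $v$ of $K$ and each \emph{level} $l\in[2k+1]$. For a face $\sigma$ and an integer $l\le 2k+1$ put
\[
A_l(\sigma)=\bigcup_{v\in\sigma}\ \bigcup_{1\le j\le l}W_{v,j},
\]
which is empty for $l\le0$. For a face $\sigma$ of dimension $i$ and $e\in\{0,1,2\}$ let
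\[
V^e_\sigma=X\big(A_{2i-1+e}(\sigma)\big),\qquad U^e_\sigma=X\big(A_{2i-1+e}(\sigma)+x\big),
\]
with one exception: for $i=k$ we put $U^2_\sigma=\Rs$. A proper face $\tau$ of $\sigma$ satisfies $A_{2\dim\tau+1}(\tau)\subseteq A_{2i-1}(\sigma)$, so condition (i) of Lemma~\ref{l:lift} holds.

\heading{The probability of failure.}
For a face $\sigma$ of dimension $i$, condition (ii) concerns the passage from level $l-1$ to level $l=2i$. Condition (iii) concerns the passage from level $l-1$ to level $l=2i+1$. We impose (iii) for $i=k$ only if $\beta_k(\Rs)\le B$. Fix one of these conditions, with its face $\sigma$ and its level $l\ge1$, and put
\[
A=A_{l-1}(\sigma),\qquad I=\{x\}\cup\bigcup_{v\in\sigma}W_{v,l}.
\]
For $S\subseteq I$ let $Z_S=X(A\cup S)$, except that $Z_I=\Rs$ if $l=2k+1$. The inclusion of pairs in our condition is then exactly \eqref{eq:square}.

The Betti number that appears in Lemma~\ref{l:exchange} is at most $B$. Indeed, it is $\beta_{i-1}(X(A))$ if $l=2i$, and $\beta_i(X(A\cup I))$ if $l=2i+1<2k+1$. In both cases the set in question is nonempty and misses the blocks of the last level, so \eqref{eq:betti} applies. If $l=2k+1$, it is $\beta_k(\Rs)$.

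The spaces $Z_S$ depend only on the sets $A$ and $I$. Given $A$ and $I$, the point $x$ is by symmetry uniformly distributed in $I$. By Lemma~\ref{l:exchange}, the condition therefore fails with probability at most $B/|I|=B/(|\sigma|w+1)$. There are at most two conditions for each face, so the probability that any of them fails is less than $2B\lambda/w\le1$.

Fix a partition for which all the conditions hold. Lemma~\ref{l:lift} gives a nontrivial chain map $\gamma$, zero on $H_k(K)$ if $\beta_k(\Rs)\le B$, with $\gamma(\sigma)$ supported in $V^2_\sigma\subseteq X(A_{2k+1}(\sigma))$. The sets $\Phi(\sigma)=A_{2k+1}(\sigma)$ show that $\gamma$ is constrained by $(\F,P)$.
\end{proof}

\section{Sublinear homological shatter functions}\label{s:growth}

The hulls used above may be intersections of very many members of $\F$, so the hypothesis of Theorem~\ref{t:growth} says little about them. We therefore apply Lemmas~\ref{l:exchange} and~\ref{l:lift} in a dual way: we exchange sets of the family instead of points.

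\begin{proof}[Proof of Theorem~\ref{t:growth}]
We first bound the Helly number. Let $\G\subseteq\F$ be an inclusion-minimal subfamily with empty intersection, and let $h=|\G|$. By Levi's inequality and Theorem~\ref{t:main},
\[
h<r(\G)\le(d+2)2^{d+6}(\psi(h)+1).
\]
Since $\psi(t)=o(t)$, we get $h\le h_0$ for some integer $h_0=h_0(\psi,d)\geq 1$.

Let $k=\lceil d/2\rceil$ and $K=\Delta^{(k)}_{d+2}$, with vertex set $[m]$, $m=d+3$. Let $f$ be the number of faces of $K$ and put $g=h_0f^2$. Using $\psi(t)=o(t)$ again, choose an integer $w$ such that the numbers $N=2fw+1$ and $B=\psi(gN)+1$ satisfy $2fB\le w$. We claim that $r(\F)\le m^N$. Suppose instead that some set $P$ of $m^N$ points has no Radon partition. Label its points bijectively by the vectors $(p_1,\dots,p_N)\in[m]^N$.

\heading{Separating by few sets.}
For $j\in[N]$ and a face $\sigma$ let $P^j_\sigma=\{p\in P:p_j\in\sigma\}$. If $\sigma$ and $\tau$ are disjoint, then $P^j_\sigma$ and $P^j_\tau$ have disjoint hulls. So the members of $\F$ that contain $P^j_\sigma$ or $P^j_\tau$ have empty intersection. As $\F$ is finite, some $h_0$ or fewer of them already have empty intersection. Let $\G_j$ be the union of these small subfamilies over all pairs $\sigma,\tau$ of disjoint faces, so that $|\G_j|\le g$. Put
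\[
F^j_\sigma=\conv_{\G_j}P^j_\sigma.
\]
Then $F^j_\tau\subseteq F^j_\sigma$ for $\tau\subseteq\sigma$, and $F^j_\sigma\cap F^j_\tau=\emptyset$ for disjoint $\sigma,\tau$. Any intersection of sets of this form is either $\R^d$ or an intersection of at most $gN$ members of $\F$. Its Betti numbers $\beta_0,\dots,\beta_{k-1}$ are therefore at most $B$.

\heading{Definition of the pairs.}
List the faces of $K$ as $\sigma_1,\dots,\sigma_f$ in order of nondecreasing dimension, and put $\rho_{2s-1}=\rho_{2s}=\sigma_s$. Partition $[N]$ uniformly at random into a single index $j$ and blocks $J_1,\dots,J_{2f}$ of size $w$. For $0\le t\le2f$ let
\[
Y_t=\bigcap_{t<t'\le 2f}\ \bigcap_{a\in J_{t'}}F^a_{\rho_{t'}}.
\]
Then $Y_0\subseteq Y_1\subseteq\dots\subseteq Y_{2f}=\R^d$. The set $Y_0$ is nonempty, since it contains every $p\in P$ with $p_a\in\rho_t$ for all $t$ and all $a\in J_t$. Choose $x\in Y_0$. For $\sigma=\sigma_s$ and $e\in\{0,1,2\}$ put
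\[
\Pi^e_\sigma=\big(Y_{2s-2+e},\ Y_{2s-2+e}\cap F^j_\sigma\big).
\]
The proper faces of $\sigma$ precede it in the list, so condition (i) of Lemma~\ref{l:lift} holds.

\heading{The probability of failure.}
Each instance of condition (ii) or (iii) requires an inclusion
\begin{equation}\label{eq:dual}
(Y_{t-1},\,Y_{t-1}\cap F^j_{\rho_t})\subseteq(Y_t,\,Y_t\cap F^j_{\rho_t})
\end{equation}
to fill or to move in some degree less than $k$. Different instances have different values of $t$. For a given $t$ put $I=J_t+j$ and
\[
Z_S=Y_t\cap\bigcap_{a\in I\setminus S}F^a_{\rho_t}\qquad(S\subseteq I).
\]
Then \eqref{eq:dual} is the inclusion $(Z_{\{j\}},Z_\emptyset)\subseteq(Z_I,Z_{I-j})$. The spaces $Z_S$ depend only on $I$ and on $J_{t+1},\dots,J_{2f}$. Given these sets, $j$ is uniformly distributed in $I$. By Lemma~\ref{l:exchange}, the condition fails with probability at most $B/(w+1)$.

Since $2fB<w+1$, there is a partition for which all the conditions hold. Lemma~\ref{l:lift} then gives a nontrivial chain map with $\gamma(\sigma)$ supported in $F^j_\sigma$ for every face $\sigma$. This is a homological almost-embedding of $K$ into $\R^d$. As $H_k(\R^d)=0$, it contradicts Theorem~\ref{t:vkf}.
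\end{proof}

\section{Discussion}\label{s:discussion}

\subsection{Sharpness}

\begin{example}[cf.\ {\cite[Example~2]{GPPTW}}]\label{e:lower}
Take $b+1$ pairwise disjoint $d$-simplices in $\R^d$, and let $P$ be the set of their $(d+1)(b+1)$ vertices. Let $\F$ consist of the subcomplexes induced on the subsets of $P$. This family is closed under intersection, and each member is a disjoint union of at most $b+1$ simplices. So $HC_{\lceil d/2\rceil}(\F)\le b$. The hull of $S\subseteq P$ is the subcomplex induced on $S$, and hence $P$ has no Radon partition. This proves the lower bound in Theorem~\ref{t:main}. The subcomplexes induced on the sets $P-p$, $p\in P$, show that also $h(\F)\ge(d+1)(b+1)$.
\end{example}

\begin{example}\label{e:linear}
For $i\in[n]$ let $F_i=\big([0,n)\setminus[i-1,i)\big)\times\R^{d-1}$, and let $\F=\{F_1,\dots,F_n\}$. An intersection of $t$ of these sets has at most $t+1$ components, all convex, so $\phi_\F(t)\le t$. The family has empty intersection, but its proper subfamilies do not. Thus $r(\F)>h(\F)=n$, and $o(t)$ cannot be replaced by $O(t)$ in Theorem~\ref{t:growth}.
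\end{example}

\begin{example}\label{e:hyp}
Theorem~\ref{t:growth} needs $\F$ to be finite. The complements of single points of the plane form a family with $\phi_\F\equiv0$ in which every set is its own hull.

The term $\beta^*(M)$ cannot be dropped from Theorem~\ref{t:manifold}. The complete graph on $n$ vertices embeds in some closed surface, and its induced subgraphs form a family with $HC_1=0$ and Radon number greater than $n$.
\end{example}

\subsection{The dependence on the dimension}\label{s:dimension}

The factor $2^d$ in Theorem~\ref{t:main} comes only from the union bound over the faces of $\Delta_{d+2}^{(\lceil d/2\rceil)}$. It disappears in the setting of \cite{Mat,Patak}, where $\F$ lies in $\R^d$, every intersection has $\tilde\beta_0\le b$, and $\beta_i=0$ for $1\le i<\lceil d/2\rceil$.

Indeed, take the blocks of levels $l\ge3$ in the proof of Proposition~\ref{p:ccm} to be empty. The subsets of $P$ that occur are still proper, because no face contains all $m=d+3$ vertices. The conditions at levels $l\geq 3$ now hold automatically, since the relevant homology groups vanish. What remains is one condition for each vertex and one for each edge. The probability that any of them fails is less than
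\[
\frac{b+1}{w}\left(m+\frac12\binom m2\right)=\frac{(b+1)\,m(m+3)}{4w}.
\]
Two levels of blocks use $2mw+1$ points, so
\[
r(\F)\le2(d+3)\left\lceil\frac{(b+1)(d+3)(d+6)}4\right\rceil+1.
\]
For $d=2$ the extra assumption is void, and we obtain $r(b,2)\le100b+101$.

In general the ratio between the two bounds of Theorem~\ref{t:main} is exponential in $d$, and we do not know which is closer to the truth.

\begin{problem}
Is $r(b,d)\le d^{O(1)}(b+1)$? Is it even $O(d(b+1))$?
\end{problem}

\begin{problem}
For a closed surface of genus $g$, what is the order of the largest Radon number of a family with $HC_1\le b$, as a function of both $b$ and $g$?
\end{problem}

\end{document}
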